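\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ext}[1]{\Lambda^{#1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\done}{~\hfill{$\Box$}\medskip}

\title{A transference theorem and sharp cross-intersection bounds for levels of hereditary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family $\cH$ of sets is \emph{hereditary} if it is closed under taking subsets. Its \emph{$r$-th level} consists of its $r$-element members, and $\mu(\cH)$ is the least size of a maximal member. We prove that, whenever $\mu(\cH)\geq n$, subfamilies of levels of $\cH$ can be replaced by subfamilies of the corresponding levels of the power set of an $n$-element set that are at least as dense and that inherit all lower bounds on intersections and all upper bounds on unions. Thus the Ahlswede--Khachatrian Theorem, and every other theorem of this type, holds in a sharp density form for all hereditary families. For all $k$, $r$ and $t$, we deduce the exact condition on $\mu(\cH)$ which guarantees that the sizes of $k$ cross-$t$-intersecting subfamilies of the $r$-th level add up to at most the size of that level. The case $k=2$, $t=1$ was conjectured by Kamat and Borg. We then count each set as many times as there are maximal members containing it. For this count, we solve the maximum sum problem for every $k$, and prove the analogue of Borg's Erd\H os--Ko--Rado conjecture, for $\mu(\cH)\geq (t+1)(r-t+1)+t-1$. This condition is within $t-1$ of best possible.
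\end{abstract}

\section{Introduction}\label{Intro}

We begin with terminology, most of which follows \cite{Borg18}.

Sets and families are finite, except for vector spaces and groups. We write $[m,n]$ for $\{m,m+1,\dots,n\}$, $[n]$ for $[1,n]$, and $(n)_t$ for $n(n-1)\cdots(n-t+1)$. The families of all subsets, of all $r$-element subsets, and of all subsets of size at most $r$ of a set $X$ are $2^X$, $\binom Xr$ and $\binom X{\leq r}$, respectively.

Let $\cF$ be a non-empty family. Its inclusion-maximal members are its \emph{bases}, and $\mu(\cF)$ is the least size of a base. Its \emph{$r$-th level} is $\cF^{(r)}:=\{F\in\cF\colon |F|=r\}$. We put $\cF\langle T\rangle:=\{F\in\cF\colon T\subseteq F\}$, and we call this a \emph{$t$-star of $\cF$} when $|T|=t$. The \emph{density} of $\cA\subseteq\cF$ in $\cF$ is $|\cA|/|\cF|$. If $\cF$ contains all subsets of each of its members, then it is \emph{hereditary}.

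Two sets \emph{$t$-intersect} if they share at least $t$ elements, and a family is \emph{$t$-intersecting} if any two of its members $t$-intersect. Families $\cA_1,\dots,\cA_k$ are \emph{cross-$t$-intersecting} if $|A\cap B|\geq t$ whenever $A\in\cA_i$, $B\in\cA_j$ and $i\neq j$. Let $\delta(n,r,t)$ be the largest density of a $t$-intersecting subfamily of $\binom{[n]}r$. The problem of finding this number goes back to Erd\H os, Ko and Rado \cite{EKR}. It was solved by Frankl \cite{F78} and Wilson \cite{W} in the range where stars are optimal, and by Ahlswede and Khachatrian \cite{AK} in general.

\begin{theorem}[\cite{AK,F78,W}]\label{AK}
For $1\leq t\leq r\leq n$,
\[\delta(n,r,t)\binom nr=\max_{0\leq i\leq (n-t)/2}\left|\left\{A\in\binom{[n]}r\colon |A\cap[t+2i]|\geq t+i\right\}\right|.\]
If $n\geq(t+1)(r-t+1)$, then $\delta(n,r,t)=(r)_t/(n)_t$. If $n>(t+1)(r-t+1)$, then only $t$-stars attain this density.
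\end{theorem}

The family $\binom{[n]}r$ is a level of the hereditary family $2^{[n]}$, and $\mu(2^{[n]})=n$. One would like to know how much of its intersection theory survives in an arbitrary hereditary family $\cH$ with $\mu(\cH)\geq n$. The following conjecture of Borg extends one of Holroyd and Talbot \cite{HT} on independent sets of graphs.

\begin{conj}[\cite{Borg09}]\label{starconj}
Let $1\leq t\leq r$ and $\emptyset\neq S\subseteq[t,r]$, and let $\cH$ be hereditary with $\mu(\cH)\geq(t+1)(r-t+1)$. Then some $t$-star is a largest $t$-intersecting subfamily of $\bigcup_{s\in S}\cH^{(s)}$.
\end{conj}

Borg \cite{Borg09} proved this for large $\mu(\cH)$, and Kupavskii \cite{Kup} proved it for $S=\{r\}$ and $\mu(\cH)\geq Ctr\log^2r$, where $C$ is an absolute constant. Woodroofe \cite{Wr}, Seyed Fakhari \cite{SF}, and Bulavka and Woodroofe \cite{BW} obtained results at the classical thresholds by algebraic shifting, under additional assumptions such as a lower bound on the depth of $\cH$. The non-uniform counterpart for $t=1$, Chv\'atal's conjecture, was recently proved by Chang, Liu and Liu \cite{CLL}; see also \cite{EFF}.

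For cross-$t$-intersecting subfamilies of $\binom{[n]}r$, the maximum sum of sizes was found by Hilton \cite{H} for $t=1$ and by Wang and Zhang \cite{WZ} for all $t$. Let $G(n,r,t)$ be the graph on $\binom{[n]}r$ in which two sets are adjacent if they do not $t$-intersect.

\begin{theorem}[\cite{WZ}]\label{WZ}
The densities of $k$ cross-$t$-intersecting subfamilies of $\binom{[n]}r$ add up to at most $\max\{1,k\delta(n,r,t)\}$. If $k\delta(n,r,t)<1$ and $G(n,r,t)$ is connected, then equality requires all but one of the families to be empty.
\end{theorem}

Borg \cite{Borg18} treated the same problem for $\cF=\bigcup_{s\in S}\cH^{(s)}$, where $S\subseteq[t,r]$. He showed that the maximum sum is $\max\{|\cF|,k|\cL|\}$, with $\cL$ a largest $t$-star of $\cF$, provided that
\begin{equation}\label{old}
\mu(\cH)\geq(r-t+1)\binom{m}{t+1}+r,
\end{equation}
where $m=\max\{2r,(r-t)(r-t+5)/2+t-1\}$. He also showed that the maximum is $|\cF|$ if, in addition, $\mu(\cH)\geq(k^{1/t}+1)r$. The next conjecture is due to Kamat \cite{Kamat} for independent sets of graphs, and to Borg in general.

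\begin{conj}[\cite{Borg18,Kamat}]\label{kamat}
Let $\cH$ be hereditary with $\mu(\cH)\geq2r$. Any cross-$1$-intersecting $\cA,\cB\subseteq\cH^{(r)}$ satisfy $|\cA|+|\cB|\leq|\cH^{(r)}|$. If $\mu(\cH)>2r$, then equality requires one of them to be empty.
\end{conj}

Our first main result shows that, as far as densities are concerned, the passage from $2^{[n]}$ to $\cH$ costs nothing in any problem that asks for large intersections or small unions. It gives the exact threshold for the bound $|\cF|$ for all $k$, $r$ and $t$, and Conjecture~\ref{kamat} is the first case of this. Our second main result compares families with the stars of $\cH$ itself. It gives Borg's sum theorem for a level, and the conclusion of Conjecture~\ref{starconj}, within $t-1$ of the conjectured threshold, when sets are counted with multiplicity. We do not prove Conjecture~\ref{starconj} in its unweighted form.

\section{Results}\label{results}

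We state the transference theorem first, then the results on sums, and finally those on products. From now on,
\[n_1(r,t):=(t+1)(r-t+1)+t-1=(t+1)(r-t)+2t.\]
Observe that $n_1(r,t)\geq2r$ for $1\leq t\leq r$, with equality if $t=1$.

\subsection{Transference}

The following is proved in Section~\ref{transsection}.

\begin{theorem}\label{transfer}
Let $X$ be a set and let $n\geq1$. To every family $\cA\subseteq\binom X{\leq n}$ one can assign a family $\cA^*\subseteq2^{[n]}$ so that the following hold.\\
(i) If $\cH\subseteq2^X$ is hereditary and $0\leq r\leq n\leq\mu(\cH)$, then
\[\frac{|\cA\cap\cH^{(r)}|}{|\cH^{(r)}|}\leq\frac{|(\cA^*)^{(r)}|}{\binom nr}.\]
(ii) For any $k\geq1$, any $\cA_1,\dots,\cA_k\subseteq\binom X{\leq n}$ (not necessarily distinct) and any $B_1\in\cA_1^*,\dots,B_k\in\cA_k^*$, there exist $A_1\in\cA_1,\dots,A_k\in\cA_k$ such that $|A_i|=|B_i|$ for all $i\in[k]$,
\[\left|\bigcap_{i=1}^kA_i\right|\leq\left|\bigcap_{i=1}^kB_i\right|\quad\mbox{and}\quad\left|\bigcup_{i=1}^kA_i\right|\geq\left|\bigcup_{i=1}^kB_i\right|.\]
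\end{theorem}

Here are three consequences for a single family. Each bound is attained when $\cH=2^{[n]}$.

\begin{theorem}\label{density}
Let $\cH$ be hereditary, let $1\leq t\leq r\leq n\leq\mu(\cH)$, and let $\cA$ be a subfamily of $\cH^{(r)}$ of density $\alpha$.\\
(i) If $\cA$ is $t$-intersecting, then $\alpha\leq\delta(n,r,t)$.\\
(ii) If $k\geq2$, $(k-1)n\geq kr$, and any $k$ members of $\cA$ (not necessarily distinct) have a common element, then $\alpha\leq r/n$.\\
(iii) If $s\geq1$, $n\geq(2s+1)r-s$, and $\cA$ has no $s+1$ pairwise disjoint members, then $\alpha\leq1-\binom{n-s}r/\binom nr$.
\end{theorem}
\textbf{Proof.} By Theorem~\ref{transfer}, $\cA^*$ is a subfamily of $\binom{[n]}r$ of density at least $\alpha$ that satisfies the same hypothesis as $\cA$. (For (iii), note that $s+1$ sets of size $r$ are pairwise disjoint exactly when their union has size $(s+1)r$.) For subfamilies of $\binom{[n]}r$, (i) is the definition of $\delta$, while (ii) and (iii) are theorems of Frankl \cite{F76,F13}.\done

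\subsection{The maximum sum}

In the next theorem, also proved in Section~\ref{transsection}, both the levels and the hereditary family may vary with $i$.

\begin{theorem}\label{sum}
Let $1\leq t\leq r\leq n$ and $k\geq2$. For each $i\in[k]$, let $\cH_i$ be hereditary with $\mu(\cH_i)\geq n$, let $\emptyset\neq S_i\subseteq[t,r]$, and let $\cA_i\subseteq\cF_i:=\bigcup_{s\in S_i}\cH_i^{(s)}$. If $\cA_1,\dots,\cA_k$ are cross-$t$-intersecting, then
\[\sum_{i=1}^k\frac{|\cA_i|}{|\cF_i|}\leq\max\{1,k\delta(n,r,t)\}.\]
If $k\delta(n,r,t)<1$, then equality holds if and only if $\cA_j=\cF_j$ for some $j$ and the other families are empty.
\end{theorem}

\begin{theorem}\label{threshold}
Let $1\leq t\leq r\leq n$ and $k\geq2$. The inequality
\[\sum_{i=1}^k|\cA_i|\leq\max\{|\cF_1|,\dots,|\cF_k|\}\]
holds for all cross-$t$-intersecting families as in Theorem~\ref{sum} if and only if $k\delta(n,r,t)\leq1$.
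\end{theorem}
\textbf{Proof.} Sufficiency is immediate from Theorem~\ref{sum}. For necessity, let every $\cF_i$ be $\binom{[n]}r$ and take $k$ copies of a largest $t$-intersecting subfamily.\done

Theorem~\ref{AK} makes this condition explicit. For $t=1$ it reads $n\geq kr$. Hence Theorem~\ref{sum} with $t=1$ and $k=2$ proves both parts of Conjecture~\ref{kamat}.

We turn to the comparison with stars. Let $\cH$ be hereditary with $\mu(\cH)\geq n$. Given positive real numbers $c_M$, $M\in\cH^{(n)}$, put
\[w(A):=\sum_{M\in\cH^{(n)}\langle A\rangle}c_M,\qquad w(\cA):=\sum_{A\in\cA}w(A).\]
We call $w$ an \emph{$n$-multiplicity} on $\cH$, and we call $w(\cA)$ the \emph{weight} of $\cA$. If every $c_M$ is $1$, then $w(A)$ counts the $n$-element members of $\cH$ containing $A$. If $c_M=\sum_B\binom{|B|-r}{n-r}^{-1}$, where $B$ runs over the bases containing $M$, then $w(A)$ is the number of bases containing $A$ for every $A\in\cH^{(r)}$. The theorems on multiplicities are proved in Section~\ref{weightsection}.

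\begin{theorem}\label{wsum}
Let $1\leq t\leq r$, let $\cH$ be hereditary with $\mu(\cH)\geq n\geq n_1(r,t)$, let $w$ be an $n$-multiplicity on $\cH$, and let $\cL$ be a $t$-star of $\cH^{(r)}$ of maximum weight. If $k\geq2$ and $\cA_1,\dots,\cA_k$ are cross-$t$-intersecting subfamilies of $\cH^{(r)}$, then
\[\sum_{i=1}^kw(\cA_i)\leq\max\left\{kw(\cL),\,w(\cH^{(r)})\right\}.\]
\end{theorem}

The bound is attained for every $\cH$, either by $k$ copies of $\cL$ or by $\cH^{(r)}$ and $k-1$ empty families.

\begin{theorem}\label{wstar}
Let $t$, $r$, $n$, $\cH$ and $w$ be as in Theorem~\ref{wsum}, let $\emptyset\neq S\subseteq[t,r]$, and let $\cF:=\bigcup_{s\in S}\cH^{(s)}$. Then some $t$-star of $\cF$ has maximum weight among the $t$-intersecting subfamilies of $\cF$. If $n>n_1(r,t)$ or $S\neq\{r\}$, then only $t$-stars have maximum weight.
\end{theorem}

\begin{remark}
\emph{For $t<r<n<(t+1)(r-t+1)$, stars are not optimal in $\binom{[n]}r$. So $n_1(r,t)$ is best possible for $t=1$, and for $t<r$ it exceeds the best possible value by at most $t-1$. We have not been able to close this gap.}
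\end{remark}

\begin{remark}
\emph{Suppose that all members of $\cH^{(r)}$ lie in equally many bases. Then, for $\mu(\cH)\geq n_1(r,t)$, the two theorems hold for $\cH^{(r)}$ with sizes in place of weights. Examples are the matchings of a complete uniform hypergraph, the partial permutations of a set, and the linearly independent subsets of a finite vector space.}
\end{remark}

\subsection{The maximum product}

\begin{theorem}\label{wprod}
Under the hypotheses of Theorem~\ref{wsum}, suppose also that $(n-t+1)_t\leq2(n-r)_t$. Then
\[\prod_{i=1}^kw(\cA_i)\leq w(\cL)^k.\]
\end{theorem}

For $t=1$, the extra condition is just $n\geq2r$. In general it holds for $n\geq\frac32t(r-t+1)+r+t-1$, because
\[\frac{(n-t+1)_t}{(n-r)_t}\leq\exp\left(\frac{t(r-t+1)}{n-r-t+1}\right)\quad\mbox{and}\quad e^{2/3}<2.\]

\begin{remark}
\emph{For families $\cA_i\subseteq\cF_i$ in different unions of levels of $\cH$, it is conjectured in \cite{Borg18} that $\prod_i|\cA_i|\leq\prod_i|\cF_i\langle T\rangle|$ for a single $t$-set $T$ once $\mu(\cH)$ is large. This fails for $k=3$ and $t=1$. Let $Z=\{z_1,z_2,z_3\}$, $(a_1,a_2,a_3)=(32,23,0)$ and $(s_1,s_2,s_3)=(3,17,31)$. For each $j\in[3]$, take $N^{a_j}$ sets of size $N^j$ and add $Z\setminus\{z_j\}$ to each, all the sets taken being disjoint from one another and from $Z$. Let the resulting sets be the bases of $\cH$, so that $\mu(\cH)=N+2$. Put $\cF_j=\cH^{(s_j)}$ and $\cA_j=\cF_j\langle Z\setminus\{z_j\}\rangle$. These families are cross-$1$-intersecting, and the product of their sizes has order $N^{33+53+87}=N^{173}$. The products of the sizes of the stars at $z_1$, $z_2$ and $z_3$ have orders $N^{27+55+90}$, $N^{34+48+90}$ and $N^{34+55+83}$, each equal to $N^{172}$. At any other element the product is $O(N^{144})$.}
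\end{remark}

\section{An intersection lemma}\label{intsection}

All our proofs take place in the exterior algebra of $V:=\mathbb{C}^n$. Let $e_1,\dots,e_n$ be the standard basis. The products $e_B:=\bigwedge_{b\in B}e_b$, $B\in\binom{[n]}r$, form an orthonormal basis of the $r$-th exterior power $\ext rV$.

Suppose that a vector $v_x\in V$ is given for each element $x$ of an ordered set $X$. For $A\subseteq X$ and $\cA\subseteq\binom Xr$, let
\[v_A:=\bigwedge_{x\in A}v_x,\qquad W(\cA):=\operatorname{span}\{v_A\colon A\in\cA\}\subseteq\ext rV.\]
The vectors are \emph{in general position} if any $n$ or fewer of them are linearly independent. Representing sets in this way is a method of Lov\'asz \cite{L}.

For $B\subseteq[n]$, let $\omega(B):=\sum_{b\in B}2^b$. The \emph{leading set} of a non-zero $u\in\ext rV$ is the set $B$ with the largest $\omega(B)$ such that $e_B$ has a non-zero coefficient in $u$. Passing to leading sets is the idea behind Kalai's algebraic shifting \cite{Kal}, and Scott and Wilmer \cite{SW} use it to prove Erd\H os--Ko--Rado bounds for subspaces. We need it for several sets at once.

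\begin{lemma}\label{leading}
For each $i\in[k]$, let $\cA_i\subseteq\binom X{r_i}$, and let $B_i$ be the leading set of a non-zero $u_i\in W(\cA_i)$. Then there exist $A_i\in\cA_i$, $i\in[k]$, such that $|\bigcap_iA_i|\leq|\bigcap_iB_i|$ and $|\bigcup_iA_i|\geq|\bigcup_iB_i|$.
\end{lemma}
\textbf{Proof.} For $j\in[n]$, let $d_j:=|\{i\colon j\in B_i\}|$. For $l\in[k]$, let $D_l:=\{j\colon d_j\geq l\}$, and let $\pi_l\colon V\to\mathbb{C}^{D_l}$ be the coordinate projection. Thus $D_1=\bigcup_iB_i$ and $D_k=\bigcap_iB_i$. The space $Q:=\bigoplus_{l=1}^k\mathbb{C}^{D_l}$ has dimension $N:=\sum_jd_j=\sum_ir_i$. For each integer $i\in[k]$, define $\phi_i\colon V\to Q$ by
\[\phi_i(v):=(\pi_1v,\;i\,\pi_2v,\;\dots,\;i^{k-1}\pi_kv),\]
and extend $\phi_i$ to exterior powers. For $z_i\in\ext{r_i}V$, put
\[\Phi(z_1,\dots,z_k):=\phi_1(z_1)\wedge\dots\wedge\phi_k(z_k)\in\ext NQ.\]

We can also write $Q=\bigoplus_{j=1}^nQ_j$, where $Q_j$ is spanned by the $d_j$ copies of $e_j$. Then $\phi_i(e_j)=(1,i,\dots,i^{d_j-1})\in Q_j$. Consider sets $C_i\in\binom{[n]}{r_i}$. By the Vandermonde determinant, $\Phi(e_{C_1},\dots,e_{C_k})\neq0$ if and only if each $j$ lies in exactly $d_j$ of the sets $C_i$. In that case $\sum_i\omega(C_i)=\sum_i\omega(B_i)$. If moreover $e_{C_i}$ occurs in $u_i$ for every $i$, then $\omega(C_i)\leq\omega(B_i)$ for every $i$, and hence $C_i=B_i$. So the expansion of $\Phi(u_1,\dots,u_k)$ has exactly one non-zero term.

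By multilinearity, $\Phi(v_{A_1},\dots,v_{A_k})\neq0$ for some $A_i\in\cA_i$. This says that the vectors $\phi_i(v_x)$, where $i\in[k]$ and $x\in A_i$, form a basis of $Q$. Their first components are the vectors $\pi_1v_x$, $x\in\bigcup_iA_i$, and these must span $\mathbb{C}^{D_1}$. Thus $|\bigcup_iA_i|\geq|D_1|$.

Now let $I:=\bigcap_iA_i$ and $L:=\operatorname{span}\{v_x\colon x\in I\}$. The $k|I|$ independent vectors $\phi_i(v_x)$ with $x\in I$ lie in $\bigoplus_l\pi_l(L)$, which has dimension at most $(k-1)|I|+|D_k|$. Thus $|I|\leq|D_k|$.\done

\section{Results on hereditary families}\label{hersection}

The first lemma is known (see \cite{Kup}); we include its short proof.

\begin{lemma}\label{degree}
If $\cH$ is hereditary and $1\leq r\leq n\leq\mu(\cH)$, then every element $x$ lies in at most $\frac rn|\cH^{(r)}|$ members of $\cH^{(r)}$.
\end{lemma}
\textbf{Proof.} Let $d$ be the number of such members. Count the pairs $(A,B)$ of members of $\cH^{(r)}$ with $A\setminus B=\{x\}$. Each $A$ containing $x$ lies in a base, and so occurs in at least $n-r$ pairs. Each $B$ avoiding $x$ occurs in at most $r$ pairs. Hence $(n-r)d\leq r(|\cH^{(r)}|-d)$.\done

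The next lemma is the key to Theorem~\ref{transfer}. It says that density in $\cH^{(r)}$ is at most relative dimension in $\ext rV$, however large $\cH$ is. The averaging step that selects $x$ is borrowed from Feder and Mihail \cite{FM}.

\begin{lemma}\label{rank}
Let $\cH\subseteq2^X$ be hereditary, let $0\leq r\leq n\leq\mu(\cH)$, and let the vectors $v_x$, $x\in X$, be in general position in an $n$-dimensional space $V$. Then, for every $\cA\subseteq\cH^{(r)}$,
\[\dim W(\cA)\geq\frac{|\cA|}{|\cH^{(r)}|}\binom nr.\]
\end{lemma}
\textbf{Proof.} We use induction on $n$. If $r=0$ or $r=n$, then $\binom nr=1$, and the claim holds because each $v_A$ is non-zero. Suppose $0<r<n$, and let $\alpha:=|\cA|/|\cH^{(r)}|$. Summing over the elements $x$ with $\{x\}\in\cH$, we have
\[\sum_x\left(|\cA\langle\{x\}\rangle|-\alpha|\cH^{(r)}\langle\{x\}\rangle|\right)=r|\cA|-\alpha r|\cH^{(r)}|=0.\]
Fix an $x$ whose term is non-negative. Let
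\[\cH_0:=\{H\in\cH\colon x\notin H\},\qquad\cH_1:=\{H\setminus\{x\}\colon x\in H\in\cH\},\]
and define $\cA_0$ and $\cA_1$ from $\cA$ in the same way. Both $\cH_0$ and $\cH_1$ are hereditary, and their bases have size at least $n-1$.

Let $\alpha_0$ be the density of $\cA_0$ in $\cH_0^{(r)}$, and let $\alpha_1$ be that of $\cA_1$ in $\cH_1^{(r-1)}$. Then $\alpha=p\alpha_1+(1-p)\alpha_0$, where $p:=|\cH_1^{(r-1)}|/|\cH^{(r)}|\leq r/n<1$ by Lemma~\ref{degree}. By the choice of $x$, $\alpha_1\geq\alpha$, and so $\alpha_1\geq\alpha_0$. Therefore,
\begin{equation}\label{mix}
\alpha\leq\frac rn\alpha_1+\frac{n-r}n\alpha_0.
\end{equation}

The images of the vectors $v_y$, $y\neq x$, are in general position in the $(n-1)$-dimensional space $V':=V/\mathbb{C}v_x$. Write $W'$ for the spans defined by these images. The natural map $\ext rV\to\ext rV'$ sends $W(\cA)$ onto $W'(\cA_0)$. Its kernel $v_x\wedge\ext{r-1}V$ is naturally isomorphic to $\ext{r-1}V'$, and the vectors $v_A$ with $x\in A\in\cA$ span the copy of $W'(\cA_1)$ in this kernel. By the induction hypothesis and (\ref{mix}),
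\begin{align*}
\dim W(\cA)&\geq\dim W'(\cA_1)+\dim W'(\cA_0)\\
&\geq\alpha_1\binom{n-1}{r-1}+\alpha_0\binom{n-1}r\geq\alpha\binom nr,
\end{align*}
which completes the induction.\done

\section{Proofs of Theorems~\ref{transfer} and \ref{sum}}\label{transsection}

\textbf{Proof of Theorem~\ref{transfer}.} Fix vectors $v_x\in\mathbb{C}^n$, $x\in X$, in general position. Let $\cA^*$ consist of the leading sets of the non-zero elements of the spaces $W(\cA^{(r)})$, $0\leq r\leq n$. By Gaussian elimination,
\[|(\cA^*)^{(r)}|=\dim W(\cA^{(r)})\geq\dim W(\cA\cap\cH^{(r)}).\]
So (i) follows from Lemma~\ref{rank}, and (ii) is Lemma~\ref{leading}.\done

\noindent\textbf{Proof of Theorem~\ref{sum}.} Apply Theorem~\ref{transfer} to a set $X$ such that $\cH_i\subseteq2^X$ for all $i$. For each $i$, choose $s_i\in S_i$ such that the density of $\cA_i^{(s_i)}$ in $\cH_i^{(s_i)}$ is at least $|\cA_i|/|\cF_i|$. Let $\cB_i$ be the family of $r$-subsets of $[n]$ that contain a member of $(\cA_i^*)^{(s_i)}$. A uniformly random $s_i$-subset of a uniformly random $r$-subset of $[n]$ is uniformly distributed, so
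\[\frac{|\cB_i|}{\binom nr}\geq\frac{|(\cA_i^*)^{(s_i)}|}{\binom n{s_i}}\geq\frac{|\cA_i|}{|\cF_i|}.\]
By Theorem~\ref{transfer}(ii), applied to each pair of families, $\cB_1,\dots,\cB_k$ are cross-$t$-intersecting. The inequality now follows from Theorem~\ref{WZ}.

Suppose $k\delta(n,r,t)<1$. Since $\cB_i\neq\emptyset$ whenever $\cA_i\neq\emptyset$, the statement on equality also follows from Theorem~\ref{WZ} once we know that $G(n,r,t)$ is connected. As $\delta(n,r,t)<1/2$, either $n\geq2r-t+2$, or $n=2r-t+1$ and $t\geq2$. It suffices to find a common neighbour of any two $r$-sets $A$ and $A'$ with $|A\cup A'|=r+1$. In the first case, take an $r$-set meeting $A\cup A'$ in at most $t-1$ elements. In the second, take the $r-t+2$ elements of $[n]\setminus(A\cap A')$ together with $t-2$ elements of $A\cap A'$.\done

\section{Results on projections}\label{projsection}

To compare a family with a star, we will replace it by the orthogonal projection onto its span. In this section we extend Wilson's eigenvalue method \cite{W} to such projections. Fix $1\leq t\leq r$ and $n\geq n_1(r,t)$, and put
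\[\delta:=\frac{(r)_t}{(n)_t},\qquad\kappa:=\max\left\{2,\frac{(n-t+1)_t}{(n-r)_t}\right\}.\]
Since $n\geq2r$, we have $\kappa\delta\leq1$.

Let $\cE$ be the space of linear operators on $\ext rV$, with normalized trace $\tau(y):=\operatorname{tr}(y)/\binom nr$ and inner product $\langle y,z\rangle:=\tau(y^\dagger z)$, where $\dagger$ denotes the adjoint. The unitary group $U(n)$ acts on $\cE$ by conjugation. We use two standard facts of representation theory (see \cite{GW}).

First, by Pieri's rule, $\cE$ is an orthogonal sum $\cE_0\oplus\dots\oplus\cE_r$ of pairwise non-isomorphic irreducible representations, where $\cE_j$ has highest weight $(1^j,0^{n-2j},(-1)^j)$. Each $\cE_j$ is self-dual, and hence closed under adjoints. We write $y_j$ for the component of $y$ in $\cE_j$. In particular, $y_0$ is $\tau(y)$ times the identity.

Second, by the branching rule, the highest weights in the restriction of an irreducible representation of $U(m)$ to $U(m-1)$ interlace the original highest weight. So, for $d<j$, every highest weight in the restriction of $\cE_j$ to $U(n-d)$ has first entry $1$, and this restriction has no non-zero fixed vector. This gives the following.

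\begin{lemma}\label{branch}
Let $L$ be a subspace of $V$ of dimension at most $d$. If $y\in\cE$ is fixed by every element of $U(n)$ that fixes $L$ pointwise, then $y_j=0$ for all $j>d$.
\end{lemma}

Call a real sequence $(\nu_0,\dots,\nu_r)$ \emph{null} if $\sum_j\nu_j\langle y_j,z_j\rangle=0$ whenever $y$ and $z$ are the orthogonal projections onto $W(\cA)$ and $W(\cB)$ for some set $X$, some vectors $v_x\in V$, and some cross-$t$-intersecting $\cA,\cB\subseteq\binom Xr$. Null sequences form a vector space. For $0\leq j\leq r$, let
\[\xi_j:=j(n+1-j),\qquad f_j:=(-1)^j\frac{(r-j)!}{(n-r-j)!}.\]
Note that $\xi_j-\xi_i=(j-i)(n+1-i-j)$, so $\xi_0<\dots<\xi_r$.

\begin{lemma}\label{null}
If $g$ is a real polynomial of degree less than $t$, then the sequence $(g(\xi_j)/f_j)_{j=0}^r$ is null.
\end{lemma}
\textbf{Proof.} Let $0\leq i<t$. Define a linear map $K\colon\ext rV\otimes\ext rV\to\ext iV\otimes\ext{2r-i}V$ by
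\[K\big((u_1\wedge\dots\wedge u_r)\otimes u'\big):=\sum_{J\in\binom{[r]}i}\epsilon_J\,u_J\otimes(u_{[r]\setminus J}\wedge u'),\]
where $\epsilon_J$ is the sign of the permutation that lists $J$ and then $[r]\setminus J$, each in increasing order. This map commutes with $U(n)$, and $K(v_A\otimes v_B)=0$ if $|A\cap B|>i$. Therefore the sesquilinear form
\[\beta(y,z):=\operatorname{tr}\big(K(y^\dagger\otimes z)K^\dagger\big)\Big/\binom nr\]
is invariant and vanishes on the pairs in the definition of a null sequence. By Schur's lemma, $\beta(y,z)=\sum_jb_j\langle y_j,z_j\rangle$ for some constants $b_j$.

We compute $b_j$ on the diagonal operators, which we identify with functions on $\binom{[n]}r$. They are exactly the operators fixed by the diagonal subgroup of $U(n)$. For $d\leq r$, let $Y_d$ be the span of the indicator functions of the $d$-stars of $\binom{[n]}r$; it has dimension $\binom nd$. Let $Y_{-1}:=\{0\}$. By Lemma~\ref{branch}, $Y_d\subseteq\cE_0\oplus\dots\oplus\cE_d$. This last representation is isomorphic to the space of operators on $\ext dV$, so its subspace fixed by the diagonal subgroup has dimension $\binom nd$, and hence equals $Y_d$. Thus the diagonal operators in $\cE_j$ form $Y_j\cap Y_{j-1}^\perp$, the $j$-th eigenspace of the Johnson scheme.

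On diagonal operators, $\beta$ is represented by the matrix with entries $\|K(e_A\otimes e_B)\|^2=\binom{|A\setminus B|}{r-i}$. The eigenvalue of this matrix on the $j$-th eigenspace is known (see \cite{W}), and gives
\[b_j=(-1)^j\binom{r-j}i\binom{n-r+i-j}{r-j}=\frac1{f_j}\cdot\frac{\prod_{l=0}^{i-1}(\xi_{r-l}-\xi_j)}{i!\,(n-2r+i)!}.\]
So the lemma holds for a polynomial of each degree $i<t$, and hence for all $g$.\done

Of the two sequences in the next lemma, $\psi^1$ is Wilson's. The sequence $\psi^0$ is responsible for the term $t-1$ in $n_1(r,t)$.

\begin{lemma}\label{sequences}
For each $a\in\{0,1\}$, there is a sequence $\psi^a=(\psi^a_j)_{j=0}^r$ such that $(\psi^a_j-1)_{j=0}^r$ is null and the following hold.\\
(i) $\psi^0_0=\dots=\psi^0_{t-1}=0$, $\psi^1_1=\dots=\psi^1_t=0$ and $\psi^1_0=1/\delta$.\\
(ii) $0\leq\psi^a_j\leq\kappa$ for $j\geq t$.\\
(iii) If $n>n_1(r,t)$, then $\psi^a_j>0$ for $j>t$.
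\end{lemma}
\textbf{Proof.} Let $b:=a+t-1$. Let $g$ be the polynomial of degree less than $t$ with $g(\xi_j)=f_j$ for $a\leq j\leq b$, and put $\psi^a_j:=1-g(\xi_j)/f_j$. Nullity follows from Lemma~\ref{null}, and the zeros in (i) hold by construction. The indicator function $y$ of a $t$-star of $\binom{[n]}r$ is the projection onto the span of that star when $v_x=e_x$, and $y_j=0$ for $j>t$. Nullity gives $\delta=\langle y,y\rangle=\psi^1_0\delta^2$, which completes (i).

Let $f[i,j]$ be the divided difference of $f_i,\dots,f_j$ at the nodes $\xi_i,\dots,\xi_j$. The recursion $f[i,j]=(f[i+1,j]-f[i,j-1])/(\xi_j-\xi_i)$ yields, by induction on $j-i$,
\begin{equation}\label{divided}
f[i,j]=(-1)^j\frac{(r-j)!}{(j-i)!\,(n-r-i)!}.
\end{equation}
In what follows, statements about indices exceeding $r$ are to be ignored. Newton's interpolation formula, with the nodes in the order $\xi_b,\dots,\xi_a$, shows that for $j>b$ we have $\psi^a_j=1+(-1)^{j-b-1}\theta_j$, where
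\[\theta_j:=\sum_{h=0}^{t-1}\frac{|f[b-h,b]|}{|f_j|}\prod_{l=0}^{h-1}(\xi_j-\xi_{b-l})>0.\]
The condition $n\geq n_1(r,t)$ says that $n-r-t\geq t(r-t)$, and hence $n-r-j\geq t(r-j)$ for $j\geq t$. If $b+2\leq j<r$, then replacing $j$ by $j+1$ multiplies the $h$-th term of $\theta_j$ by
\[\frac{r-j}{n-r-j}\cdot\frac{j-b+h}{j-b}\cdot\frac{n-j-b}{n-j-b+h}\leq\frac1t\cdot\frac{t+1}2\leq1.\]
Thus $\theta_{b+2}\geq\theta_{b+3}\geq\dots\geq\theta_r$.

Newton's formula with the two further nodes $\xi_{b+1}$ and $\xi_{b+2}$ gives
\[\psi^a_{b+2}=\frac{f[a,b+1]+(\xi_{b+2}-\xi_{b+1})f[a,b+2]}{f_{b+2}}\prod_{i=a}^b(\xi_{b+2}-\xi_i).\]
By (\ref{divided}), this is a positive multiple of
\[n-2b-2-(t+1)(r-b-1)=n-n_1(r,t)+a(t-1).\]
So $\theta_{b+2}\leq1$, with strict inequality if $n>n_1(r,t)$. This proves (ii) and (iii) for $j\geq b+2$.

Finally,
\[\psi^a_{b+1}=\frac{f[a,b+1]}{f_{b+1}}\prod_{i=a}^b(\xi_{b+1}-\xi_i)=\frac{(n-a-b)_t}{(n-r-a)_t}=\prod_{l=0}^{t-1}\left(1+\frac{r-t+1-a}{n-r-l-a}\right).\]
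Since $n-r-l\geq r-t+1$, no factor is larger for $a=1$ than for $a=0$. Hence $0<\psi^a_{b+1}\leq\kappa$.\done

\section{Proofs of Theorems~\ref{wsum}, \ref{wstar} and \ref{wprod}}\label{weightsection}

We keep the notation of Section~\ref{projsection}. Let $\cH\subseteq2^X$ and $w$ be as in Theorem~\ref{wsum}, and let $M$ range over $\cH^{(n)}$. We may assume that $\sum_Mc_M=1$, so that $w(\cH^{(r)})=\binom nr$. For every $t$-set $T$ and every $s\in[t,r]$,
\begin{equation}\label{starweight}
w(\cH^{(s)}\langle T\rangle)=\binom{n-t}{s-t}w(T).
\end{equation}
Let $q$ be the maximum of $w(T)$ over all $t$-sets $T$, and let $p:=q\delta$. Then $q\leq1$ and $p=w(\cL)/w(\cH^{(r)})$.

We now take the vectors $v_x$, $x\in X$, to be independent and uniformly distributed on the unit sphere of $V$. A \emph{field} is a collection $y=(y_M)$ of bounded measurable functions of these vectors, with values in the Hermitian elements of $\cE$, that has two properties: $y_M$ depends only on the vectors $v_x$ with $x\in M$, and applying an element of $U(n)$ to all the vectors conjugates $y_M$ by that element. Fields form a real vector space. For fields $y$ and $z$, put $\bar y:=\sum_Mc_My_M$ and
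\begin{gather*}
(y,z)_j:=\sum_Mc_M\,\E\langle y_{M,j},z_{M,j}\rangle,\qquad[y,z]_j:=\E\langle\bar y_j,\bar z_j\rangle,\qquad m(y):=\E\,\tau(\bar y),\\
(y,z):=\sum_{j=0}^r(y,z)_j,\qquad\Cov(y,z):=(y,z)-m(y)m(z).
\end{gather*}

The stars enter through the next lemma. Bounding each term of an orthogonal expansion by a star centred in its support is also a feature of the proofs of Chv\'atal's conjecture \cite{CLL,EFF}.

\begin{lemma}\label{local}
For every field $y$ and every $j\in[t,r]$, $[y,y]_j\leq q\,(y,y)_j$.
\end{lemma}
\textbf{Proof.} We use the Efron--Stein decomposition \cite{ES}. A square-integrable $\cE$-valued function $h$ of the independent vectors $v_x$ is the orthogonal sum of the functions
\[h^T:=\sum_{R\subseteq T}(-1)^{|T\setminus R|}\,\E[h\mid v_x,\,x\in R],\qquad T\subseteq X.\]
Since $y_M$ depends only on the vectors indexed by $M$, we have $y_{M,j}^T=0$ unless $T\subseteq M$. The distribution of each vector is unitarily invariant, so $\E[y_M\mid v_x,\,x\in R]$ is fixed by every element of $U(n)$ that fixes the vectors indexed by $R$. By Lemma~\ref{branch}, its component in $\cE_j$ is zero if $|R|<t$. Hence $y_{M,j}^T=0$ if $|T|<t$.

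If $|T|\geq t$, then $\sum_{M\supseteq T}c_M\leq q$, and the Cauchy--Schwarz inequality gives
\[\|\bar y_j^T\|^2=\bigg\|\sum_{M\supseteq T}c_My_{M,j}^T\bigg\|^2\leq q\sum_Mc_M\|y_{M,j}^T\|^2.\]
Take expectations and sum over $T$.\done

Define a symmetric bilinear form on fields by
\[\Gamma(y,z):=\delta\sum_{j=t}^r\Big(\psi^0_j\big(q\,(y,z)_j-[y,z]_j\big)+\psi^1_j\,[y,z]_j\Big).\]
By Lemmas~\ref{sequences}(ii) and \ref{local}, and since $(y,y)_0\geq m(y)^2$,
\begin{equation}\label{psd}
0\leq\Gamma(y,y)\leq\kappa p\sum_{j=t}^r(y,y)_j\leq\kappa p\Cov(y,y).
\end{equation}

For $\cA\subseteq\cH^{(r)}$, let $P(\cA)$ be the field whose $M$-th function is the orthogonal projection onto $W(\cA\cap\binom Mr)$. Almost surely the vectors indexed by $M$ form a basis of $V$, and then this projection has trace $|\cA\cap\binom Mr|$. So, for $y=P(\cA)$, almost surely
\[\tau(\bar y)=m(y)=(y,y)=\frac{w(\cA)}{w(\cH^{(r)})}.\]

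\begin{lemma}\label{identity}
If $\cA,\cB\subseteq\cH^{(r)}$ are cross-$t$-intersecting, $y=P(\cA)$ and $z=P(\cB)$, then $\Gamma(y,z)=p\,(y,z)-m(y)m(z)$.
\end{lemma}
\textbf{Proof.} Applying the null sequence $(\psi^0_j-1)$ to the pairs $(y_M,z_M)$ gives $\sum_{j\geq t}\psi^0_j(y,z)_j=(y,z)$. Applying the null sequence $\psi^1-\psi^0$ to all pairs $(y_M,z_{M'})$ gives
\[\sum_{j\geq t}(\psi^1_j-\psi^0_j)[y,z]_j=-\frac{[y,z]_0}\delta=-\frac{m(y)m(z)}\delta.\]
Substitute these two identities into the definition of $\Gamma$.\done

\noindent\textbf{Proof of Theorem~\ref{wsum}.} We split the union $\cA:=\bigcup_i\cA_i$ by a device of Borg, also used in \cite{WZ}. Let $\cC$ consist of the members of $\cA$ that $t$-intersect all members of $\cA$. A set belonging to two of the families $\cA_i$ belongs to $\cC$. So, with $c:=w(\cC)/w(\cH^{(r)})$ and $d:=w(\cA\setminus\cC)/w(\cH^{(r)})$,
\[\sum_{i=1}^kw(\cA_i)\leq(kc+d)\,w(\cH^{(r)}).\]

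Let $y:=P(\cC)$ and $z:=P(\cA)-P(\cC)$. Each $z_M$ is an orthogonal projection with $y_Mz_M=0$. Thus $m(z)=(z,z)=d$ and $(y,z)=0$. Lemma~\ref{identity}, applied to the pairs $(\cC,\cC)$ and $(\cC,\cA)$, gives
\[\Gamma(y,y)=c(p-c),\qquad\Gamma(y,z)=-cd.\]
By (\ref{psd}) and $\kappa p\leq1$, we have $c\leq p$ and $\Gamma(z,z)\leq d(1-d)$. The Cauchy--Schwarz inequality for $\Gamma$ yields
\[c^2d^2\leq c(p-c)\,d(1-d).\]
If $cd>0$, this simplifies to $c\leq p(1-d)$, an inequality that also holds if $c=0$ or $d=0$. Therefore $kc+d\leq kp(1-d)+d\leq\max\{kp,1\}$.\done

\noindent\textbf{Proof of Theorem~\ref{wstar}.} First let $\cA\subseteq\cH^{(r)}$ be $t$-intersecting, and let $y:=P(\cA)$. By Lemma~\ref{identity} and (\ref{psd}), $m(y)(p-m(y))=\Gamma(y,y)\geq0$. Hence $w(\cA)\leq w(\cL)$.

Suppose that equality holds and $n>n_1(r,t)$. Then $\Gamma(y,y)=0$, so $(y,y)_j=0$ for all $j>t$ by Lemmas~\ref{sequences}(iii) and \ref{local}. Applying the null sequence $(\psi^1_j-1)$ to $(y_M,y_M)$, we get $\tau(y_M)=\tau(y_M)^2/\delta$ almost surely. As $\cA\neq\emptyset$, there is an $M$ such that $\cA\cap\binom Mr$ has density $\delta$ in $\binom Mr$. By Theorem~\ref{AK}, $\cA\cap\binom Mr$ is a $t$-star of $\binom Mr$.

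Now let $\cA$ be a $t$-intersecting subfamily of $\cF$. Since $n_1(s,t)$ is strictly increasing in $s$, the above applies to each level $s\in S$ in place of $r$. By (\ref{starweight}), a $t$-set $T$ with $w(T)=q$ gives a star of maximum weight in all these levels at once. Thus $w(\cA)\leq w(\cF\langle T\rangle)$.

Suppose that equality holds, and that $n>n_1(r,t)$ or $S\neq\{r\}$. Then equality holds in every level, and $n>n_1(s,t)$ for some $s\in S$. So there are an $n$-set $M$ and a $t$-set $T'\subseteq M$ such that $\cA$ contains every $s$-set $A$ with $T'\subseteq A\subseteq M$. Let $B\in\cA$. Since $|M\setminus(B\cup T')|\geq n-r-t\geq s-t$, one such $A$ satisfies $A\cap B\subseteq T'$, which forces $T'\subseteq B$. Hence $\cA\subseteq\cF\langle T'\rangle$. All members of $\cF$ have positive weight, so $\cA=\cF\langle T'\rangle$.\done

\noindent\textbf{Proof of Theorem~\ref{wprod}.} Here $\kappa=2$. By (\ref{psd}), the form $p\Cov-\Gamma$ lies between $-p\Cov$ and $p\Cov$. Consequently, for all fields $y$ and $z$,
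\[p\Cov(y,z)-\Gamma(y,z)\leq p\sqrt{\Cov(y,y)\Cov(z,z)}.\]
Take $y=P(\cA_i)$ and $z=P(\cA_j)$ with $i\neq j$, and put $a:=m(y)$ and $b:=m(z)$. By Lemma~\ref{identity},
\[(1-p)ab\leq p\sqrt{ab(1-a)(1-b)}\leq p\sqrt{ab}\left(1-\sqrt{ab}\right).\]
Thus $\sqrt{ab}\leq p$, that is, $w(\cA_i)w(\cA_j)\leq w(\cL)^2$. Multiplying over all pairs $\{i,j\}$ gives the result.\done

\begin{thebibliography}{99}
\bibitem{AK} R. Ahlswede and L.H. Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997), 125--136.
\bibitem{Borg09} P. Borg, Extremal $t$-intersecting sub-families of hereditary families, J. London Math. Soc. 79 (2009), 167--185.
\bibitem{Borg18} P. Borg, Cross-intersecting subfamilies of levels of hereditary families, arXiv:1805.05241.
\bibitem{BW} D. Bulavka and R. Woodroofe, Strict Erd\H os--Ko--Rado theorems for simplicial complexes, arXiv:2503.15608.
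\bibitem{CLL} F. Chang, H. Liu and M. Liu, A proof of Chv\'atal's conjecture via a sharp correlation inequality, arXiv:2609.19123.
\bibitem{ES} B. Efron and C. Stein, The jackknife estimate of variance, Ann. Statist. 9 (1981), 586--596.
\bibitem{EFF} D. Ellis, Y. Filmus and E. Friedgut, Chv\'atal's conjecture: a proof from The Book, arXiv:2609.28404.
\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford (2) 12 (1961), 313--320.
\bibitem{FM} T. Feder and M. Mihail, Balanced matroids, Proc. 24th ACM Symposium on Theory of Computing (1992), 26--38.
\bibitem{F76} P. Frankl, On Sperner families satisfying an additional condition, J. Combin. Theory Ser. A 20 (1976), 1--11.
\bibitem{F78} P. Frankl, The Erd\H os--Ko--Rado Theorem is true for $n=ckt$, Proc. Fifth Hungarian Combinatorial Colloquium, North-Holland, 1978, 365--375.
\bibitem{F13} P. Frankl, Improved bounds for Erd\H os' Matching Conjecture, J. Combin. Theory Ser. A 120 (2013), 1068--1072.
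\bibitem{GW} R. Goodman and N.R. Wallach, Symmetry, Representations, and Invariants, Springer, 2009.
\bibitem{H} A.J.W. Hilton, An intersection theorem for a collection of families of subsets of a finite set, J. London Math. Soc. (2) 15 (1977), 369--376.
\bibitem{HT} F. Holroyd and J. Talbot, Graphs with the Erd\H os--Ko--Rado property, Discrete Math. 293 (2005), 165--176.
\bibitem{Kal} G. Kalai, Algebraic shifting, Adv. Stud. Pure Math. 33 (2002), 121--163.
\bibitem{Kamat} V. Kamat, On cross-intersecting families of independent sets in graphs, arXiv:1010.0947.
\bibitem{Kup} A. Kupavskii, Intersection theorems for uniform subfamilies of hereditary families, arXiv:2311.02246.
\bibitem{L} L. Lov\'asz, Flats in matroids and geometric graphs, in: Combinatorial Surveys, Academic Press, 1977, 45--86.
\bibitem{SW} A. Scott and E. Wilmer, Combinatorics in the exterior algebra and the Bollob\'as Two Families Theorem, arXiv:1907.06019.
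\bibitem{SF} S.A. Seyed Fakhari, Intersecting faces of a simplicial complex via algebraic shifting, arXiv:1202.4942.
\bibitem{WZ} J. Wang and H. Zhang, Cross-intersecting families and primitivity of symmetric systems, J. Combin. Theory Ser. A 118 (2011), 455--462.
\bibitem{W} R.M. Wilson, The exact bound in the Erd\H os--Ko--Rado theorem, Combinatorica 4 (1984), 247--257.
\bibitem{Wr} R. Woodroofe, Erd\H os--Ko--Rado theorems for simplicial complexes, arXiv:1001.0313.
\end{thebibliography}

\end{document}
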